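\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\NON}{\mathsf{NON}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\ACD}{\mathsf{ACD}}
\newcommand{\DNC}{\mathsf{DNC}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\cred}{\leq_{\mathrm{c}}}
\newcommand{\ncred}{\nleq_{\mathrm{c}}}
\newcommand{\ured}{\leq_{\mathrm{W}}}
\newcommand{\nured}{\nleq_{\mathrm{W}}}
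\newcommand{\Tred}{\leq_{\mathrm{T}}}
\newcommand{\nTred}{\nleq_{\mathrm{T}}}
\newcommand{\Teq}{\equiv_{\mathrm{T}}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conv}{\mathord{\downarrow}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[Ramsey's theorem and the number of colors in a product]{Ramsey's theorem, cohesiveness,\\ and the number of colors in a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov, Goh, Hirschfeldt, Patey, and Pauly proved that $\LPO\times\NON$, and hence $\SRT^2_2\times\COH$, is not Weihrauch reducible to $\RT^2_2$. We remove uniformity from the second separation and find the exact number of colors: $\SRT^2_k\times\COH$ is computably reducible to $\RT^2_N$ if and only if $N\geq 2k$. The same threshold governs Weihrauch reductions from $\SRT^2_k\times\NON$. We also characterize the finite-valued problems $\Prob$ with $\Prob\times\NON\ured\RT^2_2$. It follows that $\LPO$ can be replaced in their theorem by strictly weaker problems, but not by $\LLPO$, which answers a question of theirs.
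\end{abstract}

\maketitle

\section{Introduction}

In reverse mathematics, Ramsey's theorem for pairs is equivalent to the conjunction of its stable form and the cohesive principle; see Cholak, Jockusch, and Slaman~\cite{CJS} and Hirschfeldt~\cite{Hirschfeldt}. Deriving this conjunction takes two applications of Ramsey's theorem, one for each conjunct. Computable and Weihrauch reducibility allow only one application, and so let us ask how many colors are needed to solve both problems at once. In this paper we determine that number. We first fix terminology, referring to Brattka, Gherardi, and Pauly~\cite{BGP} for further background.

\begin{definition}
A \emph{problem} consists of a set of \emph{instances} and, for each instance, a nonempty set of \emph{solutions}, all coded by elements of $\omega^\omega$. It is \emph{$r$-valued} if its solutions are numbers below $r$. Let $\Prob$ and $\mathsf Q$ be problems.
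\begin{enumerate}
\item The \emph{product} $\Prob\times\mathsf Q$ takes an instance of each problem and asks for a solution to each.
\item $\Prob\cred\mathsf Q$ (\emph{computable reducibility}) means that each $\Prob$-instance $X$ computes a $\mathsf Q$-instance such that, for each solution $Y$ to the latter, $X\oplus Y$ computes a solution to $X$.
\item $\Prob\ured\mathsf Q$ (\emph{Weihrauch reducibility}) means that the two computations in (2) can be carried out by two fixed Turing functionals.
\end{enumerate}
\end{definition}

Given $c:[\omega]^n\to k$, a finite or infinite set $H$ is \emph{homogeneous with color $i$} if $c$ takes no value other than $i$ on $[H]^n$. We write $c(x,y)$ only when $x<y$. A coloring of pairs is \emph{stable} if $\lim_y c(x,y)$ exists for every $x$.

\begin{definition}
We consider the following problems.
\begin{enumerate}
\item $\RT^n_k$: given $c:[\omega]^n\to k$, find an infinite homogeneous set. $\SRT^2_k$ is the restriction of $\RT^2_k$ to stable colorings.
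\item $\D^2_k$: given a stable $c:[\omega]^2\to k$, find an infinite set on which $x\mapsto\lim_y c(x,y)$ is constant.
\item $\COH$: given sets $R_0,R_1,\ldots$, find an infinite set that, for each $e$, is almost contained in $R_e$ or in its complement.
\item $\NON$: given $X$, find $Y\nTred X$.
\item $\LPO$: given $p\in\omega^\omega$, decide whether $p=0^\omega$.
\item $\ACC_n$, for $n\geq2$: given an enumeration of at most one element of $n$, find an element of $n$ that is not enumerated. We identify $\LLPO$ with $\ACC_2$.
\end{enumerate}
\end{definition}

Our point of departure is the following result, whose second part answered a question of Brattka.

\begin{theorem}[Dzhafarov, Goh, Hirschfeldt, Patey, and Pauly {\cite[Theorem 2.6, Corollary 2.8]{DGHPP}}]\label{T:old}
$\LPO\times\NON\nured\RT^2_2$. Consequently, $\SRT^2_2\times\COH\nured\RT^2_2$.
\end{theorem}

The proof of this theorem depends on uniformity, and on there being only two colors. Indeed, $\LPO\times\NON\cred\SRT^2_2$, since instances of $\LPO$ have computable solutions, and $\LPO\times\NON\ured\SRT^2_3$ by~\cite[Proposition 2.11]{DGHPP}. Our main result, Theorem~\ref{T:main}, shows that the second separation needs neither restriction:
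\[
\SRT^2_k\times\COH\cred\RT^2_N\quad\text{if and only if}\quad N\geq 2k.
\]
In particular, $\SRT^2_2\times\COH$ is not even computably reducible to $\RT^2_3$. For $N\geq 2k$ there is a simple Weihrauch reduction, so the bound is optimal for both reducibilities. The result lifts to all higher exponents (Corollary~\ref{C:exponents}).

To our knowledge, the best earlier lower bound for computable reducibility was $N\geq k$, from Patey's theorem~\cite{Patey} that $\D^2_k\ncred\RT^2_N$ for $N<k$. Monin and Patey~\cite{MP} showed that $\COH$ does not follow from $\SRT^2_2$ in $\omega$-models, which rules out reductions to \emph{stable} colorings. Liu~\cite{LiuProducts} and Cervelle, Gaudelier, and Levy Patey~\cite{CGL} proved separations in which the product is on the right side.

We then turn to the first part of Theorem~\ref{T:old}. In Section~\ref{S:NON} we show that $\SRT^2_k\times\NON\ured\RT^2_N$ if and only if $N\geq2k$. In Section~\ref{S:two} we find, for each $r$, the strongest $r$-valued problem whose product with $\NON$ is Weihrauch reducible to $\RT^2_2$. This yields strict strengthenings of Theorem~\ref{T:old}. It also settles the question, raised in~\cite[Section 2]{DGHPP} and repeated in~\cite{Pauly}, of whether $\LPO$ can be replaced there by $\LLPO$ or $\ACC_n$. For every $n\geq2$, we have
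\[
\ACC_n\times\NON\ured\SRT^2_2\quad\text{but}\quad\ACC_n\times\ACC_n\times\NON\nured\RT^2_2.
\]

We identify $m$ with $\{0,\ldots,m-1\}$. A computation with a finite set $F$ as oracle runs for at most $\max F$ steps and queries only numbers up to $\max F$. It therefore persists to every set having $F$ as an initial segment. We write $X\gg Y$ if $X$ has PA degree relative to $Y$, that is, if $X$ computes some $g:\omega\to2$ with $g(n)\neq\Phi^Y_n(n)$ whenever $\Phi^Y_n(n)\conv$. A \emph{Scott ideal} is a Turing ideal containing a member of every nonempty $\Pi^0_1$ subclass of $2^\omega$ defined relative to one of its elements. A \emph{lowness index} for $X$ is an index for computing $X'$ from $\emptyset'$. We use the following standard facts and their relativizations; see~\cite{Hirschfeldt}.

\begin{itemize}
\item[(F1)] From a lowness index for $X$ and an index for a nonempty $\Pi^{0,X}_1$ subclass of $2^\omega$, the oracle $\emptyset'$ computes a lowness index for $X\oplus U$, for some member $U$ of the class (Jockusch and Soare~\cite{JSoare}).
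\item[(F2)] There is a low set that computes every element of some Scott ideal.
\item[(F3)] There is a computable instance of $\COH$ all of whose solutions $C$ satisfy $C'\gg\emptyset'$ (Jockusch and Stephan~\cite{JStephan}).
\item[(F4)] Uniformly in $X$, there is an $X$-computable stable $2$-coloring of pairs with no $X$-computable infinite homogeneous set.
\end{itemize}

\section{Products with the cohesive principle}\label{S:COH}

Following Patey~\cite{Patey}, we take as our instance of $\D^2_k$ a partition $A_0,\ldots,A_{k-1}$ whose parts have hyperimmune complements. Given a coloring $c$, we try to build homogeneous sets that compute no infinite set disjoint from $A_j$. The new point is that a failure of this attempt is itself useful. If the partition is low, then the colors for which the attempt fails can all be avoided at once by an infinite set too weak to solve $\COH$. So in a reduction, each of the $k$ parts needs two colors of its own.

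We need three lemmas. The first is a familiar thinning argument.

\begin{lemma}\label{L:minimal}
Let $\mathcal I$ be a Turing ideal containing $c:[\omega]^2\to N$ and an infinite set $X$. There is an infinite $B_0\subseteq X$ in $\mathcal I$ such that, for each $i\in c([B_0]^2)$ and each infinite $B\subseteq B_0$ in $\mathcal I$:
\begin{enumerate}
\item some $x\in B$ satisfies $c(x,y)=i$ for infinitely many $y\in B$;
\item $B$ contains an infinite homogeneous set with color $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B_0$ so that $c([B_0]^2)$ is as small as possible. If (1) failed, a greedy search would give an infinite $(B\oplus c)$-computable subset of $B$ omitting the color $i$, contrary to minimality. For (2), choose $x$ as in (1), replace $B$ by $\{y\in B:y>x\wedge c(x,y)=i\}$, and repeat.
\end{proof}

The next lemma says that a sequence of choices can be made without PA degree, provided the possible sets of correct answers overlap more and more. Its proof uses the additivity of smallness familiar from bushy tree forcing (see Khan and Miller~\cite{KM}), and a dichotomy in the style of Liu~\cite{Liu}.

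\begin{lemma}\label{L:selectors}
Let $Y$ be a set and $\mathcal T\subseteq\omega^{<\omega}$ a nonempty finitely branching tree. Suppose that, given $\sigma\in\mathcal T$, the oracle $Y$ computes canonical indices for the set of children of $\sigma$ and for a nonempty family $\mathcal F_\sigma$ of sets of children of $\sigma$. Suppose also that any $|\sigma|+1$ members of $\mathcal F_\sigma$, not necessarily distinct, have a common element.

Call a function $S$ a \emph{selector} if $S(\sigma)\in\mathcal F_\sigma$ for all $\sigma\in\mathcal T$. Then for every selector $S$ there is a path $f$ through $\mathcal T$ such that $f\res(s+1)\in S(f\res s)$ for all $s$, and $f\oplus Y\not\gg Y$.
\end{lemma}

\begin{proof}
A node $\tau\succeq\sigma$ \emph{obeys} a set $\mathcal S$ of selectors above $\sigma$ if $\tau\res(s+1)\in S^*(\tau\res s)$ whenever $S^*\in\mathcal S$ and $|\sigma|\leq s<|\tau|$. A condition is a pair $(\sigma,\mathcal S)$, where $\sigma\in\mathcal T$ and $\mathcal S$ is a set of at most $|\sigma|+1$ selectors. We let $(\tau,\mathcal S^*)$ extend $(\sigma,\mathcal S)$ if $\tau$ obeys $\mathcal S$ above $\sigma$ and $\mathcal S^*\supseteq\mathcal S$. By the intersection property, the first coordinate of a condition can be lengthened at will. We obtain $f$ from a descending sequence of conditions starting with $(\seq{},\{S\})$.

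Given $(\sigma,\mathcal S)$ and $e$, we find an extension ensuring that $\Phi_e^{f\oplus Y}$ does not witness $f\oplus Y\gg Y$. Let $m=|\mathcal S|$, and lengthen $\sigma$ so that $|\sigma|\geq3m$. Call $\seq{n,v}$ \emph{unavoidable} if for every set of at most $m$ selectors, some $\tau$ obeying it above $\sigma$ has $\Phi_e^{\tau\oplus Y}(n)\conv=v$. The selectors form a product of finite sets, and whether $\tau$ obeys a selector depends on finitely many of its values. So by compactness, the set of unavoidable pairs is $Y$-c.e.

Suppose that for some $n$, neither $\seq{n,0}$ nor $\seq{n,1}$ is unavoidable. Add the two witnessing sets of selectors to $\mathcal S$. The result has at most $3m$ selectors, so it is a condition, and it ensures that $\Phi_e^{f\oplus Y}(n)$ does not converge to $0$ or $1$.

Otherwise, there is a $Y$-computable $g:\omega\to2$ such that $\seq{n,g(n)}$ is unavoidable for all $n$. Choose $n$ with $\Phi^Y_n=g$, and $\tau$ obeying $\mathcal S$ above $\sigma$ with $\Phi_e^{\tau\oplus Y}(n)\conv=g(n)$. Then $(\tau,\mathcal S)$ ensures that $\Phi_e^{f\oplus Y}(n)=\Phi^Y_n(n)$.
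\end{proof}

We combine this lemma with the first jump control of~\cite{CJS}. The reservoirs will be kept in a partition regular class, as in Dorais~\cite{Dorais} and Monin and Patey~\cite{MP}.

\begin{lemma}\label{L:jump}
Let $L$ be low, let $B$ and $\Gamma\subseteq[B]^2$ be $L$-computable, and let $\mathcal U\subseteq2^\omega$ be a nonempty $\Pi^{0,L}_1$ class closed under subsets. Assume that:
\begin{enumerate}
\item $B\setminus(U_0\cup\cdots\cup U_s)$ is infinite for all $s$ and all $U_0,\ldots,U_s\in\mathcal U$;
\item for each $m$, almost all $y\in B$ satisfy $\{x<m:\seq{x,y}\in\Gamma\}\in\mathcal U$.
\end{enumerate}
Then there is an infinite $H\subseteq B$ with $[H]^2\cap\Gamma=\emptyset$ and $H'\not\gg\emptyset'$.
\end{lemma}

\begin{proof}
Call a set \emph{large} if it is not almost contained in a finite union of members of $\mathcal U$. By (1), $B$ is large. Finite sets are not large, and if a finite union is large, then so is one of its terms.

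We build a tree $\mathcal T$ and families $\mathcal F_\sigma$ as in Lemma~\ref{L:selectors}, with $Y=\emptyset'$. To each node $\sigma$ we attach, $\emptyset'$-computably, a finite set $F_\sigma\subseteq B$ and a lowness index for $X_\sigma\oplus L$, where $X_\sigma\subseteq B$ lies above $F_\sigma$. We maintain that no pair in $\Gamma$ has its first element in $F_\sigma$ and its second in $F_\sigma\cup X_\sigma$. The set $X_\sigma$ need not be large. The root carries $\emptyset$ and $B$.

Let $|\sigma|=s$. Call a finite $E\subseteq X_\sigma$ \emph{suitable} if $[E]^2\cap\Gamma=\emptyset$ and
\begin{itemize}
\item $\Phi_e^{F_\sigma\cup E}(e)\conv$, if $s=2e$;
\item $E\neq\emptyset$, if $s$ is odd.
\end{itemize}
Let $\mathcal C$ be the class of all $\seq{U_0,\ldots,U_s}\in\mathcal U^{s+1}$ such that $X_\sigma\setminus\bigcup_lU_l$ has no suitable subset. This is a $\Pi^0_1$ class relative to $X_\sigma\oplus L$, so $\emptyset'$ decides whether it is empty.

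\emph{Case 1: $\mathcal C\neq\emptyset$.} Choose a member of $\mathcal C$ by (F1). Give $\sigma$ a single child $\tau$, carrying $F_\sigma$ and $X_\sigma\setminus\bigcup_lU_l$. Let $\mathcal F_\sigma=\{\{\tau\}\}$.

\emph{Case 2: $\mathcal C=\emptyset$.} By compactness, there is an $m$ such that for any $s+1$ members of $\mathcal U$, some suitable $E\subseteq m$ is disjoint from all of them. The oracle $\emptyset'$ decides which finite sets are in $\mathcal U$, and $\mathcal U$ is closed under subsets, so $\emptyset'$ can find such an $m$. For each suitable $E\subseteq m$, give $\sigma$ a child $\tau_E$, carrying $F_\sigma\cup E$ and
\[
\{y\in X_\sigma: y\geq m\wedge(\forall x\in E)[\seq{x,y}\notin\Gamma]\}.
\]
For each $U\in\mathcal U$ with $U\subseteq m$, let $K_U=\{\tau_E:E\cap U=\emptyset\}$, and let $\mathcal F_\sigma$ consist of these sets. Any $s+1$ of them have a common element, by the choice of $m$.

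We claim that if $X_\sigma$ is large, then $\mathcal F_\sigma$ has a member $S(\sigma)$ such that $X_\tau$ is large for all $\tau\in S(\sigma)$. This is clear in Case 1. In Case 2, hypothesis (2) shows that $X_\sigma$ is almost contained in the union of the finitely many sets
\[
X^U=\{y\in X_\sigma:y\geq m\wedge\{x<m:\seq{x,y}\in\Gamma\}=U\},
\]
where $U\in\mathcal U$ and $U\subseteq m$. So some $X^U$ is large. Since $X_\tau\supseteq X^U$ for all $\tau\in K_U$, we can take $S(\sigma)=K_U$.

Extend $S$ arbitrarily to a selector, let $f$ be given by Lemma~\ref{L:selectors}, and let $H=\bigcup_sF_{f\res s}$. Then $[H]^2\cap\Gamma=\emptyset$, and by induction every $X_{f\res s}$ is large. At an odd level, Case 1 would say that $X_{f\res s}$ is covered by $s+1$ members of $\mathcal U$. So Case 2 holds at every odd level, and $H$ is infinite.

Now let $\sigma=f\res2e$ and $\tau=f\res(2e+1)$. If Case 2 holds at $\sigma$, then the initial segment $F_\tau$ of $H$ witnesses that $e\in H'$. If Case 1 holds, then $H\setminus F_\sigma\subseteq X_\tau$ has no suitable subset, so $e\notin H'$. Thus $H'\Tred f\oplus\emptyset'$, and hence $H'\not\gg\emptyset'$.
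\end{proof}

We can now prove the basis theorem behind our main result.

\begin{theorem}\label{T:basis}
For every $k\geq1$ and every set $Z$, there is a $Z'$-computable partition $A_0,\ldots,A_{k-1}$ of $\omega$ with the following property. If $N<2k$, then every $Z$-computable $c:[\omega]^2\to N$ has an infinite homogeneous set $H$ satisfying at least one of:
\begin{itemize}
\item[(a)] for at least two values of $j$, every infinite $(H\oplus Z)$-c.e.\ set meets $A_j$;
\item[(b)] $(H\oplus Z)'\not\gg Z'$.
\end{itemize}
\end{theorem}

\begin{proof}
We take $Z=\emptyset$; the argument relativizes, as does Lemma~\ref{L:jump}. By (F2), fix a Scott ideal $\mathcal M$ and a low set $Q$ computing each of its elements. Let $A:\omega\to k$ be $1$-generic relative to $Q$ and computable in $Q'$, and put $A_j=A^{-1}(j)$. The set $L=A\oplus Q$ is low, because $(A\oplus Q)'\Teq A\oplus Q'$. By genericity, for each $j<k$ and each $Q$-computable function $b$,
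\begin{equation}\label{E:generic}
(t,b(t)]\subseteq A_j\quad\text{for infinitely many }t.
\end{equation}

Fix a computable $c:[\omega]^2\to N$ with $N<2k$. Take $B_0\in\mathcal M$ as in Lemma~\ref{L:minimal}, and let $T=c([B_0]^2)$. We force with conditions $(\seq{F_i:i\in T},B)$, where
\begin{itemize}
\item $B\in\mathcal M$ is an infinite subset of $B_0$;
\item $F_i$ is finite, lies below $B$, and is homogeneous with color $i$;
\item $c(x,y)=i$ for all $x\in F_i$ and $y\in B$.
\end{itemize}
An extension shrinks $B$ and adds elements of $B$ to the sets $F_i$. For $i\in T$, $j<k$, and $e\in\omega$, let $D_{i,j,e}$ be the set of conditions such that either
\begin{itemize}
\item $W_e^{F_i}$ meets $A_j$, or
\item for some $t$, we have $W_e^{F_i\cup E}\subseteq[0,t]$ for all finite $E\subseteq B$ that are homogeneous with color $i$.
\end{itemize}
Build a descending sequence of conditions such that, for each $\seq{i,j,e}$, some term either is in $D_{i,j,e}$ or has no extension in $D_{i,j,e}$. By Lemma~\ref{L:minimal}(1), we can also arrange that for each $i\in T$, the union $G_i$ of the sets $F_i$ is infinite.

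Say that $i$ \emph{preserves} $j$ if the sequence meets $D_{i,j,e}$ for every $e$. In that case every infinite $G_i$-c.e.\ set meets $A_j$. So if some color $i$ preserves two values of $j$, then $H=G_i$ satisfies (a).

Suppose instead that each color preserves at most one value. Since $|T|<2k$, some $j$ is preserved by at most one color. Fix this $j$, and let $I$ be the set of colors in $T$ that do not preserve it, so that $|T\setminus I|\leq1$. If $I=\emptyset$, then $B_0$ is homogeneous and low, and (b) holds. Assume $I\neq\emptyset$. There are indices $e_i$, for $i\in I$, and a single condition $q=(\seq{F_i:i\in T},B)$ with no extension in any of the sets $D_{i,j,e_i}$.

For $i\in I$, call $E$ an \emph{$i$-set} if it is a finite subset of $B$ that is homogeneous with color $i$, and write $V_i(E)=W_{e_i}^{F_i\cup E}$. Define
\begin{align*}
\mathcal U_i&=\{U\subseteq B:V_i(E)\cap A_j=\emptyset\text{ for every $i$-set }E\subseteq U\},\\
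\mathcal U&=\Bigl\{\bigcup_{i\in I}U_i:U_i\in\mathcal U_i\text{ for each }i\in I\Bigr\},\\
\Gamma&=\{\seq{x,y}\in[B]^2:c(x,y)\in I\}.
\end{align*}
Each $\mathcal U_i$ is a $\Pi^{0,L}_1$ class closed under subsets, and it contains $\emptyset$ because $q\notin D_{i,j,e_i}$. The same is true of $\mathcal U$, which is the image of $\prod_i\mathcal U_i$ under a total computable map. We verify the two hypotheses of Lemma~\ref{L:jump}.

For hypothesis (1), fix $t$. Call a family $\seq{U_{i,l}:i\in I,\ l\leq t}$ of subsets of $B$ a \emph{$t$-cover} if its union contains $B\setminus[0,t]$. Consider the $\Pi^{0,B}_1$ class of $t$-covers such that $V_i(E)\subseteq[0,t]$ for all $i$, all $l$, and all $i$-sets $E\subseteq U_{i,l}$. If it were nonempty, it would have a member in $\mathcal M$. Some $U_{i,l}$ in this member would be infinite, and replacing $B$ by $U_{i,l}$ would give an extension of $q$ in $D_{i,j,e_i}$. So the class is empty. By compactness, we can find $b(t)$, computably in $B$, such that every $t$-cover has a part $U_{i,l}$ containing an $i$-set $E$ with
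\[
V_i(E)\cap(t,b(t)]\neq\emptyset.
\]
By \eqref{E:generic}, there are arbitrarily large $t$ with $(t,b(t)]\subseteq A_j$. For such $t$, no $t$-cover has $U_{i,l}\in\mathcal U_i$ for all $i$ and $l$. But if finitely many members of $\mathcal U$ covered almost all of $B$, they would yield such a $t$-cover for every sufficiently large $t$. This proves (1).

For hypothesis (2), let $E$ be an $i$-set such that $V_i(E)$ meets $A_j$. Only finitely many $y\in B$ satisfy $c(x,y)=i$ for all $x\in E$. Otherwise, adding $E$ to $F_i$ and shrinking $B$ to these $y$ would give an extension of $q$ in $D_{i,j,e_i}$. Since $m$ has only finitely many subsets, almost all $y\in B$ satisfy
\[
\{x\in B\cap m:c(x,y)=i\}\in\mathcal U_i\quad\text{for all }i\in I.
\]
Taking the union over $i\in I$ gives (2).

Lemma~\ref{L:jump} now provides an infinite $H\subseteq B$ with $H'\not\gg\emptyset'$ and $c([H]^2)\subseteq T\setminus I$. As $|T\setminus I|\leq1$, the set $H$ is homogeneous, and (b) holds.
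\end{proof}

\begin{theorem}\label{T:main}
For all $k,N\geq1$, the following are equivalent:
\begin{enumerate}
\item $N\geq2k$;
\item $\RT^2_k\times\COH\ured\RT^2_N$;
\item $\SRT^2_k\times\COH\cred\RT^2_N$;
\item $\D^2_k\times\COH\cred\RT^2_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1)$\Rightarrow$(2), we use the lexicographic coloring of Hirschfeldt and Shore~\cite{HS}. Given $c:[\omega]^2\to k$ and $R_0,R_1,\ldots$, let $\ell(x,y)=0$ if
\[
\seq{R_0(x),\ldots,R_x(x)}\leq_{\mathrm{lex}}\seq{R_0(y),\ldots,R_x(y)},
\]
and let $\ell(x,y)=1$ otherwise. Let $H$ be infinite and homogeneous for the $2k$-coloring $\seq{c,\ell}$. For each $n$, the strings $\seq{R_0(x),\ldots,R_n(x)}$, for $x\in H$ with $x\geq n$, form a weakly monotone sequence, which must be eventually constant. So $H$ solves both instances.

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate. For (4)$\Rightarrow$(1), suppose $N<2k$. By the limit lemma, the partition given by Theorem~\ref{T:basis} for $Z=\emptyset$ is the limit of a computable stable coloring. Pair this coloring with the instance of $\COH$ in (F3). A reduction would produce a computable $c:[\omega]^2\to N$ such that every infinite homogeneous set $H$ computes solutions to both. Then $H$ computes an infinite subset of some part of the partition. This subset is disjoint from all the other parts, so (a) fails. By (F3), (b) fails as well. This contradicts Theorem~\ref{T:basis}.
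\end{proof}

\begin{corollary}
If $2\leq N<2k$, then $\SRT^2_k\times\COH$ and $\RT^2_N$ are incomparable under both $\cred$ and $\ured$. If $N\geq2k$, then the former is strictly below the latter under both.
\end{corollary}

\begin{proof}
As observed in~\cite{DGHPP}, computable instances of $\SRT^2_k$ and of $\COH$ have $\Delta^0_2$ solutions, while some computable instance of $\RT^2_2$ has none~\cite[Theorem 3.1]{Jockusch}. So $\RT^2_N\ncred\SRT^2_k\times\COH$ for $N\geq2$. The rest is Theorem~\ref{T:main}.
\end{proof}

The theorem has an analog at every exponent. The \emph{$m$th jump} $\Prob^{(m)}$ of a problem $\Prob$ takes a function whose $m$-fold iterated limit is a $\Prob$-instance, and asks for a solution to that instance.

\begin{corollary}\label{C:exponents}
For all $m\geq0$ and $k,N\geq1$, we have $(\SRT^2_k\times\COH)^{(m)}\cred\RT^{m+2}_N$ if and only if $N\geq2k$.
\end{corollary}

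\begin{proof}
Suppose $N\geq2k$, and let $X$ be an instance of the left side. The coloring $\seq{c,\ell}$ from the proof of Theorem~\ref{T:main} is $X^{(m)}$-computable. So it equals $\lim_{s_1}\cdots\lim_{s_m}d(x,y,s_1,\ldots,s_m)$ for some $X$-computable $2k$-coloring $d$. Every infinite homogeneous set for $d$ is homogeneous for $\seq{c,\ell}$.

Suppose $N<2k$. Let $Z_0=\emptyset$, and use the low basis theorem to choose $Z_{l+1}\gg Z_l'$ with $Z_{l+1}'\Teq Z_l''$. Then $Z=Z_m$ computes $\emptyset^{(m)}$, and $Z'\Teq\emptyset^{(m+1)}$. Recall that if a coloring of $(n+1)$-tuples is $Y$-computable, then every set $\gg Y'$ computes an infinite set on which the color does not depend on the last argument (see~\cite[Section 5]{Jockusch} and~\cite[Chapter 6]{Hirschfeldt}). Applying this $m$ times, we find for each computable $d:[\omega]^{m+2}\to N$ a $Z$-computable $c:[\omega]^2\to N$ such that, if $H$ is infinite and homogeneous for $c$, then $H\oplus Z$ computes an infinite homogeneous set for $d$.

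The partition given by Theorem~\ref{T:basis} for $Z$ is the limit of a $\emptyset^{(m)}$-computable stable coloring. By (F3), there is a $\emptyset^{(m)}$-computable instance of $\COH$ whose solutions $C$ all satisfy $(C\oplus\emptyset^{(m)})'\gg Z'$. These two objects are coded by a computable instance of $(\SRT^2_k\times\COH)^{(m)}$. If $H$ satisfies (a) or (b), then, as before, $H\oplus Z$ computes no solution to this instance.
\end{proof}

\section{Products with the noncomputability principle}\label{S:NON}

For Weihrauch reducibility, $2k$ colors are needed even when $\COH$ is weakened to $\NON$ and $\SRT^2_k$ to a $k$-valued problem. We begin with terminology that will also be used in the next section.

Let $\Prob$ be $r$-valued, and fix a reduction $\Prob\times\NON\ured\RT^2_N$. For each $\Prob$-instance $p$, apply the reduction to $\seq{p,p}$, so that $p$ also serves as the instance of $\NON$. The result is a coloring $c_p$, uniformly computable in $p$, with no $p$-computable infinite homogeneous set.

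\begin{definition}
A finite set $F$ is \emph{labeled} (for $p$), with \emph{color} $i$ and \emph{label} $a<r$, if $|F|\geq2$, the set $F$ is homogeneous for $c_p$ with color $i$, and the backward functional, given $\seq{p,p}$ and $F$, outputs $a$ as its $\Prob$-answer within $\max F$ steps. A number $y>\max F$ \emph{continues} $F$ if $c_p(x,y)=i$ for all $x\in F$.
\end{definition}

Every infinite homogeneous set for $c_p$ has a labeled initial segment, and the label of any such segment is a solution to $p$. The labeled sets, with their colors and labels, are uniformly computable from $p$.

\begin{lemma}\label{L:labels}
Every infinite $p$-computable set has an infinite $p$-computable subset $B$ such that, for $T=c_p([B]^2)$:
\begin{enumerate}
\item $|T|\geq2$, and $B$ contains an infinite homogeneous set of each color in $T$;
\item if a labeled set with color in $T$ is continued by infinitely many elements of $B$, then its label is a solution to $p$.
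\end{enumerate}
If $N=2$, these statements hold for $B=\omega$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:minimal} to the ideal of $p$-computable sets. We have $|T|\geq2$ because $B$ cannot be homogeneous. In (2), the elements of $B$ that continue the labeled set $F$ form an infinite $p$-computable set, which contains an infinite homogeneous set of the same color as $F$. So $F$ is an initial segment of an infinite homogeneous set. If $N=2$, then both colors occur on every infinite $p$-computable set, so $\omega$ already has the minimality used in Lemma~\ref{L:minimal}.
\end{proof}

\begin{definition}
$\Max_k$ is the problem: given $p\in\omega^\omega$, find the largest $l<k$ such that $p(s)\equiv l\pmod k$ for infinitely many $s$.
\end{definition}

We have $\Max_k\ured\SRT^2_k$. Indeed, the coloring $c(x,y)=\max\{p(s)\bmod k:x\leq s<y\}$ is stable, and the color of any infinite homogeneous set is the solution to $p$. The problem $\Max_2$ amounts to answering one $\Sigma^0_2$ question, so it is equivalent to the jump of $\LPO$.

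\begin{theorem}\label{T:NON}
Let $k,N\geq1$, and let $\Prob$ be any of $\Max_k$, $\SRT^2_k$, and $\RT^2_k$. Then $\Prob\times\NON\ured\RT^2_N$ if and only if $N\geq2k$.
\end{theorem}

\begin{proof}
Pairing a $k$-coloring with the coloring from (F4) shows that $\RT^2_k\times\NON\ured\RT^2_{2k}$. For the converse, fix a reduction $\Max_k\times\NON\ured\RT^2_N$. We prove by induction on $l<k$ that for every $\sigma\in\omega^{<\omega}$ there are a $p\succ\sigma$, an infinite $p$-computable set $B$, and a set $T$ of at least $2(l+1)$ colors, such that:
\begin{itemize}
\item[(i)] every entry of $p$ after $\sigma$ has residue at most $l$ modulo $k$;
\item[(ii)] every set labeled for $p$, with color in $T$ and label greater than $l$, is continued by only finitely many elements of $B$.
\end{itemize}
The case $l=k-1$ then gives $N\geq2k$.

For $l=0$, let $p=\sigma0^\omega$, whose solution is $0$, and take $B$ and $T$ from Lemma~\ref{L:labels}.

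Now let $l>0$. We define strings $\sigma=\sigma_0\prec\sigma_1\prec\cdots$ and numbers $y_0<y_1<\cdots$. Given $\sigma_s$, let $p_s$, $B_s$, and $T_s$ be given by the inductive hypothesis. By (ii), we can choose $y_s\in B_s$, larger than the earlier choices, that continues no subset of $[0,s]$ labeled for $p_s$ with color in $T_s$ and label at least $l$. Choose $\tau$ with $\sigma_s\preceq\tau\prec p_s$ long enough to determine the coloring on $[0,y_s]$ and all labels of subsets of $[0,s]$. Obtain $\sigma_{s+1}$ from $\tau$ by appending the single entry $l+k\cdot\seq{y_s,T_s}$, where the pair is coded as a number.

Let $p=\bigcup_s\sigma_s$. Then (i) holds, and the solution to $p$ is $l$. The appended entries are exactly the entries after $\sigma$ with residue $l$, so $p$ computes the sequence $\seq{y_s,T_s}_{s\in\omega}$. Choose $T^-$ such that $T_s=T^-$ for infinitely many $s$, and let $B^-=\{y_s:T_s=T^-\}$. This set is infinite and $p$-computable. If $F$ is labeled for $p$, with color in $T^-$ and label at least $l$, then no $y_s\in B^-$ with $s\geq\max F$ continues $F$.

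It follows that $B^-$ contains no infinite homogeneous set with color in $T^-$. For such a set would have an initial segment with label $l$, and all its later elements would continue that segment. Apply Lemma~\ref{L:labels} within $B^-$ to obtain $B\subseteq B^-$ and $T^+=c_p([B]^2)$. By part (1) of that lemma, $T^+$ has at least two elements and is disjoint from $T^-$. So $T=T^-\cup T^+$ has at least $2(l+1)$ elements. Property (ii) holds for colors in $T^-$ by the previous paragraph, and for colors in $T^+$ by part (2) of the lemma.
\end{proof}

\section{Ramsey's theorem for pairs and two colors}\label{S:two}

We now determine exactly which finite-valued problems can replace $\LPO$ in Theorem~\ref{T:old}. In the language of Goh, Pauly, and Valenti~\cite{GPV}, we compute the finitary parts of the parallel quotient of $\RT^2_2$ by $\NON$.

\begin{definition}
The \emph{transversal pair problem} $\TP_r$ has as instances the sequences $\seq{a^0_s,a^1_s,S_s}_{s\in\omega}$ such that $a^0_s,a^1_s\in S_s\subseteq r$ and
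\[
\{a^0_s,a^1_s\}\cap S_t\neq\emptyset\quad\text{whenever }s<t.
\]
A solution is any number that belongs to $S_t$ for infinitely many $t$.
\end{definition}

The positive direction is elementary. It resembles~\cite[Proposition 2.11]{DGHPP}, except that the answer is read from the color of the homogeneous set, which makes a third color unnecessary.

\begin{proposition}\label{P:positive}
For all $r\geq1$, we have $\TP_r\times\NON\ured\RT^2_2$. For all $n\geq2$, we have $\ACC_n\times\NON\ured\SRT^2_2$. In particular, $\LLPO\times\NON\ured\SRT^2_2$.
\end{proposition}

\begin{proof}
Let $p=\seq{a^0_s,a^1_s,S_s}_{s\in\omega}$ be an instance of $\TP_r$, let $X$ be a set, and let $d$ be the coloring given by (F4) for $p\oplus X$. Define
\[
c(x,y)=\begin{cases}
d(x,y)&\text{if }a^0_x,a^1_x\in S_y,\\
\text{the unique $i<2$ with }a^i_x\in S_y&\text{otherwise.}
\end{cases}
\]
In both cases, $a_x^{c(x,y)}\in S_y$. Let $H$ be infinite and homogeneous for $c$, with color $i$ and least element $x$. Then $a^i_x\in S_y$ for all later $y\in H$, so $a^i_x$ is a solution to $p$.

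Some triple equals $\seq{a^0_y,a^1_y,S_y}$ for infinitely many $y\in H$. These $y$ form a $(p\oplus H)$-computable set on which $c$ agrees with $d$, and which is therefore homogeneous for $d$. So $H\nTred p\oplus X$, and $H$ is a $\NON$-solution to $X$.

Given an instance of $\ACC_n$, let $S_s$ consist of the elements of $\{0,1\}$ not enumerated by stage $s$, and let $a^0_s=\min S_s$ and $a^1_s=\max S_s$. This is an instance of $\TP_2$, and its solutions solve the given instance. Since $S_s$ is eventually constant and $d$ is stable, $c$ is stable.
\end{proof}

For the converse we use the following lemma, in relativized form. It applies to $2$-colorings for every $q\geq2$, since these can be regarded as $q$-colorings.

\begin{lemma}[{\cite[Lemma 2.4]{DGHPP}}]\label{L:balanced}
Let $c:[\omega]^2\to q$ be computable, with no computable infinite homogeneous set. Let $\mathcal C$ be a nonempty $\Pi^0_1$ class of $q$-partitions of an infinite computable set. Then some part of some member of $\mathcal C$ contains infinite homogeneous sets of two different colors.
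\end{lemma}

The proof of Theorem~\ref{T:old} applies this lemma to the class of partitions that avoid one particular answer. We apply it to all sets of answers simultaneously.

\begin{theorem}\label{T:two}
If $\Prob$ is $r$-valued, then $\Prob\times\NON\ured\RT^2_2$ if and only if $\Prob\ured\TP_r$.
\end{theorem}

\begin{proof}
One direction follows from Proposition~\ref{P:positive}. For the other, fix a reduction $\Prob\times\NON\ured\RT^2_2$ and a $\Prob$-instance $p$. For $\pi\in2^\omega$, let $L_m(\pi)$ be the set of labels of the labeled sets $F\subseteq m$ such that $\pi(x)$ equals the color of $F$ for all $x\in F$. Let
\[
\mathcal L_m=\{J\subseteq r:(\exists\pi\in2^\omega)[L_m(\pi)\subseteq J]\}.
\]
These families are uniformly computable from $p$, contain $r$, and decrease with $m$. So they are eventually equal to some nonempty family $\mathcal L$. By compactness, for each $J\in\mathcal L$ the $\Pi^{0,p}_1$ class
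\[
\mathcal C_J=\{\pi\in2^\omega:(\forall m)[L_m(\pi)\subseteq J]\}
\]
is nonempty. For $m\leq y$, let $L_{m,y}$ be the set of labels of the labeled sets $F\subseteq m$ that $y$ continues. Taking $\pi(x)=c_p(x,y)$ for $x<m$ shows that $L_{m,y}\in\mathcal L_m$.

Say that $K\subseteq r$ \emph{pierces} a family if there are $a^0,a^1\in K$, possibly equal, such that every member of the family contains $a^0$ or $a^1$. We claim that there is an $m_0$ such that $L_{m_0,y}$ pierces $\mathcal L$ for almost all $y$.

Suppose not. Then there is a $p$-computable increasing sequence of numbers $y_m\geq m$ such that no $L_{m,y_m}$ pierces $\mathcal L$. Choose $K$ such that the $p$-computable set $B=\{y_m:L_{m,y_m}=K\}$ is infinite. Each tuple $\seq{\pi_J:J\in\mathcal L}\in\prod_J\mathcal C_J$ partitions $B$ into $2^{|\mathcal L|}$ parts, according to the values of the functions $\pi_J$. By compactness, these partitions form a $\Pi^{0,p}_1$ class. Lemma~\ref{L:balanced} thus gives such a tuple and infinite homogeneous sets $H_0,H_1\subseteq B$, of colors $0$ and $1$, such that every $\pi_J$ is constant on $H_0\cup H_1$.

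Let $F_i$ be a labeled initial segment of $H_i$, with label $a^i$. Infinitely many elements of $B$ continue $F_i$, so $a^i\in K$. Now let $J\in\mathcal L$, and let $i$ be the value of $\pi_J$ on $H_0\cup H_1$. Then $a^i\in L_m(\pi_J)\subseteq J$ for all large $m$. So $K$ pierces $\mathcal L$, a contradiction. This proves the claim. Since $L_{m,y}$ increases with $m$, we may assume that $\mathcal L_{m_0}=\mathcal L$.

We now compute an instance of $\TP_r$ uniformly from $p$. Call $y$ \emph{good} if there is an $m\leq y$ such that $\mathcal L_m=\mathcal L_y$ and $L_{m,y}$ pierces $\mathcal L_y$. For good $y$, let $m(y)$ be the least such $m$, let $S_y=L_{m(y),y}$, and let $a^0_y,a^1_y\in S_y$ be the least pair witnessing that $S_y$ pierces $\mathcal L_y$. By the claim, almost all $y$ are good and have $m(y)\leq m_0$. If $x<y$ are good, then
\[
S_y\in\mathcal L_{m(y)}=\mathcal L_y\subseteq\mathcal L_x,
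\]
so $S_y$ contains $a^0_x$ or $a^1_x$. Hence the triples $\seq{a^0_y,a^1_y,S_y}$, listed in increasing order of the good $y$, form an instance of $\TP_r$.

Let $a$ be a solution to this instance. Since $m(y)\leq m_0$ for almost all $y$, some single labeled set $F\subseteq m_0$ with label $a$ is continued by infinitely many $y$. By Lemma~\ref{L:labels}, $a$ is a solution to $p$.
\end{proof}

The theorem gives a simple test for non-reducibility.

\begin{corollary}\label{C:local}
Let $\Prob$ be $r$-valued, and suppose that $\Prob\times\NON\ured\RT^2_2$. Then every $\Prob$-instance $p$ has solutions $v^0,v^1$ and an initial segment $\sigma$ such that every $\Prob$-instance extending $\sigma$ has $v^0$ or $v^1$ as a solution.
\end{corollary}

\begin{proof}
Fix a reduction of $\Prob$ to $\TP_r$. In the instance it computes from $p$, choose $s$ such that the $s$th triple occurs infinitely often. Then both $a^0_s$ and $a^1_s$ are solutions, and the backward functional converts them into solutions $v^0$ and $v^1$ to $p$. Let $\sigma\prec p$ be long enough to determine the $s$th triple and these two computations. In any instance of $\TP_r$ with this $s$th triple, $a^0_s$ or $a^1_s$ belongs to infinitely many $S_t$. So $v^0$ or $v^1$ solves every $\Prob$-instance extending $\sigma$.
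\end{proof}

For $r\geq3$, let $\ACD_r$ (\emph{all or co-doubleton choice}) be the following problem. An instance either is $0^\omega$, in which case every $v<r$ is a solution, or has a single nonzero entry, coding two elements of $r$, in which case the solutions are the other elements of $r$. Clearly $\ACD_r\ured\LPO$. The reduction is strict, because $\ACD_r\ured\WKL$, whereas $\LPO\nured\WKL$ by Brattka and Gherardi~\cite{BG}. So part (1) of the next corollary strictly strengthens the first statement of Theorem~\ref{T:old}.

\begin{corollary}
For all $r\geq3$ and $n\geq2$:
\begin{enumerate}
\item $\ACD_r\times\NON\nured\RT^2_2$;
\item $\ACC_n\times\ACC_n\times\NON\nured\RT^2_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case, assume a reduction exists, and apply Corollary~\ref{C:local} to an instance in which nothing is ever excluded. We obtain $v^0$, $v^1$, and $\sigma$. For (1), extend $\sigma$ by excluding a doubleton containing $v^0$ and $v^1$. For (2), the answers $v^0$ and $v^1$ are pairs. Extend $\sigma$ by enumerating the first coordinate of $v^0$ in the first factor and the second coordinate of $v^1$ in the second. In both cases, neither $v^0$ nor $v^1$ solves the new instance, a contradiction.
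\end{proof}

It was noted in~\cite{DGHPP} that $\ACC_n\times\NON\nured\RT^2_2$ would imply $\DNC_n\nured\RT^2_2$, where $\DNC_n$ is the problem of finding an $n$-valued function that is diagonally noncomputable relative to a given set. The hypothesis is false by Proposition~\ref{P:positive}, but part (2) gives the same conclusion. Indeed, $\DNC_n$ is equivalent to the parallelization of $\ACC_n$~\cite{BHK}, and so lies above $\ACC_n\times\ACC_n\times\NON$. The conclusion itself is already known from Liu's theorem~\cite{Liu}, which the present argument does not use.

The bound $r$ cannot be dropped from Corollary~\ref{C:local}. The problem $\ACC_{\mathbb N}\times\ACC_{\mathbb N}$ fails its conclusion, and yet
\[
\ACC_{\mathbb N}\times\ACC_{\mathbb N}\times\NON\ured\DNC_{\mathbb N}\ured\RT^2_2
\]
(see~\cite{BHK} and~\cite[Section 2]{DGHPP}). We have not characterized the problems in this wider class.

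\begin{question}
Which problems $\Prob$ whose solutions are arbitrary natural numbers satisfy $\Prob\times\NON\ured\RT^2_2$?
\end{question}

\end{document}
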